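\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newenvironment{Proof}[1][Proof]{\noindent{\bf #1.}}{\par\bigskip}

\newcommand{\eop}{\bigstar}
\newcommand{\rest}{\upharpoonright}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}

\title{$ZFC$, a split Cantor set and bidiscrete systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem which D\v zamonja and Juh\'asz obtained
from $CH$ in connection with a problem of Rolewicz. It provides a hereditarily
separable, hereditarily Lindel\"of, non-Rosenthal compactum
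$K\subseteq 2^{\omega_1}$ without isolated points, which maps 2-to-1 onto a
metric space, carries only separable Radon measures, and has only
$\omega$-determined nice semi-biorthogonal sequences in $C(K)$. We show that it
is enough to split the Cantor set at the points of a non-analytic set of size
$\aleph_1$. This needs no transfinite construction and works in $ZFC$.

We also shorten their proof that an infinite compact space has a bidiscrete
system whose size is the density of the space.
\end{abstract}

\section{Introduction}\label{intro}
Topological spaces are assumed to be Hausdorff, and Banach spaces to be real.
We abbreviate `hereditarily separable' to HS and `hereditarily Lindel\"of' to
HL. The density of a space $K$ is denoted by $d(K)$.

Rolewicz \cite{Ro} asked whether in each non-separable Banach space one can find
a non-empty closed convex set $C$ such that, at each point of $C$, some
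continuous functional which is not constant on $C$ attains its minimum over $C$.
By a theorem of Borwein and Vanderwerff \cite{BV}, a space contains such a set
exactly when it has an uncountable sequence of the following kind.

\begin{Definition}\label{semibi}
For a Banach space $X$, a sequence
$\langle(f_\alpha,\varphi_\alpha):\,\alpha<\alpha^\ast\rangle$ in
$X\times X^\ast$ is {\em semi-biorthogonal} if $\varphi_\alpha(f_\beta)$ is
$0$ for $\beta<\alpha$, is $1$ for $\beta=\alpha$, and is non-negative for
$\beta>\alpha$.
\end{Definition}

The answer is positive under Martin's Maximum, as shown by Todor\v cevi\'c
\cite{ToMM}, while counterexamples of the form $C(K)$ can be added by forcing
(Koszmider \cite{Ko} and, independently, Todor\v cevi\'c; see \cite{DJ}).
Looking for a counterexample under $CH$, D\v zamonja and Juh\'asz
\cite[Theorem 3.1]{DJ} constructed a compact space which meets a number of
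necessary conditions for being one. Their space is the limit of an inverse
system of length $\omega_1$, built together with an auxiliary measure and
subject to eight requirements. The verification uses a criterion for HS+HL in
terms of irreducible maps, a result about measures on simplistic spaces, and a
deep structure theorem of Todor\v cevi\'c \cite{ToRos} on Rosenthal compacta.

In \S\ref{construction} we obtain the full conclusion of their theorem with none
of these tools, and without $CH$. The space is given by one formula, and its
topological and measure-theoretic properties are derived from one observation
about one-sided limits. The assertion about semi-biorthogonal sequences comes
for free, since it holds whenever the projection to $2^\omega$ has countable
fibres. That fact and the necessary definitions are in \S\ref{background}.

The spaces we use are classical. They are separable compact lines, which were
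described by Ostaszewski \cite{Os} and studied as modified double arrow spaces by
Marciszewski \cite{Ma}. Such lines are well known to be HS and HL (see
\cite[\S4]{KKM}), and Radon measures on compact lines are separable by a result
of D\v zamonja and Kunen \cite{DK}. The use of analytic sets to recognise
separable Rosenthal compacta is due to Godefroy \cite{Go}, and to our knowledge
so is the idea of splitting a non-analytic set to get a compactum which is not
Rosenthal. What we add is that such a line, suitably placed in $2^{\omega_1}$,
does everything required in the theorem of \cite{DJ}. We prove all the
properties directly, so none of the results just mentioned is assumed.

In \S\ref{bidiscr} we give a short proof of the other theorem of \cite{DJ},
on bidiscrete systems of size $d(K)$.

\section{Background}\label{background}
We write $\delta_x$ for the Dirac measure at $x$. The following terms come
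from \cite{DJ}.

\begin{Definition}\label{nice}
(1) A semi-biorthogonal sequence
$\langle(f_\alpha,\varphi_\alpha):\,\alpha<\alpha^\ast\rangle$ in $C(K)$ is
{\em nice} if each $\varphi_\alpha$ has the form
$\delta_{x^1_\alpha}-\delta_{x^0_\alpha}$ with $x^0_\alpha,x^1_\alpha\in K$.

(2) When $K\subseteq 2^{\omega_1}$, such a sequence is
{\em $\omega$-determined} if for each $s\in2^\omega$ only countably many
$\alpha$ satisfy $x^0_\alpha\rest\omega=x^1_\alpha\rest\omega=s$.
\end{Definition}

\begin{Observation}\label{fibres}
Let $K\subseteq2^{\omega_1}$ be compact, and suppose that each $s\in 2^\omega$
has only countably many extensions in $K$. Then all nice semi-biorthogonal
sequences in $C(K)$ are $\omega$-determined.
\end{Observation}

\begin{Proof}
For $\beta<\alpha$ we have $\varphi_\alpha(f_\beta)=0$ and
$\varphi_\beta(f_\beta)=1$, so the pairs $(x^0_\alpha,x^1_\alpha)$ are all
different. Only countably many pairs can be formed from the extensions of a
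given $s$. $\eop_{\ref{fibres}}$
\end{Proof}

As in \cite{DJ}, a map is {\em 2-to-1} if its fibres have at most two points.
A finite Borel measure $\mu$ is {\em separable} if the Borel sets form a
separable space under the pseudometric $\mu(B\triangle B')$; for a signed measure
this refers to its variation. A compact space is {\em Rosenthal} if it embeds in
the space of real functions of the first Baire class on some Polish space, with
the topology of pointwise convergence. Every compact metric space $(M,\rho)$ is
Rosenthal, by the embedding $x\mapsto\rho(x,\cdot)$.

A subset of $2^\omega$ is {\em analytic} if it is the projection of a Borel
subset of $2^\omega\times P$ for some Polish space $P$. We need two textbook
facts (see \cite[\S14 and 29.1]{Ke}). The second serves only to remove $CH$.

\begin{Fact}\label{analytic}
(1) There are only $\cc$ analytic subsets of $2^\omega$.

(2) (Suslin) Every uncountable analytic subset of $2^\omega$ has size $\cc$.
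\end{Fact}

Finally, $<$ on $2^\omega$ is the lexicographic order. The sets
$\{t:\,t<s\}$ and $\{t:\,t>s\}$ are open. For $\sigma\in2^{<\omega}$ we put
$[\sigma]=\{t\in2^\omega:\,\sigma\subseteq t\}$.

\section{The $ZFC$ construction}\label{construction}

\begin{Theorem}\label{main}
In $ZFC$ there exists a compact $K\subseteq2^{\omega_1}$ such that:
\begin{itemize}
\item $K$ is non-metrizable and has a continuous 2-to-1 map onto $2^\omega$,
\item $K$ is both HS and HL,
\item all Radon measures on $K$ are separable,
\item no point of $K$ is isolated,
\item $K$ is not a Rosenthal compactum,
\item all nice semi-biorthogonal sequences in $C(K)$ are $\omega$-determined.
\end{itemize}
\end{Theorem}

\begin{Proof}
We first define $K$ and describe its one-sided limits, and then read off the
properties.

\subsection{The space}
Fix a non-analytic set $A\subseteq2^\omega$ of size $\aleph_1$ which contains no
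eventually constant sequence. To see that there is one, note that the sequences
which are not eventually constant form a set of size $\cc$. Under $CH$ this set
has $2^\cc$ subsets of size $\aleph_1$, and Fact \ref{analytic}(1) applies. If
$CH$ fails then any subset of size $\aleph_1$ will do, by Fact
\ref{analytic}(2).

List $A$ without repetitions as $\{a_\xi:\,\omega\le\xi<\omega_1\}$. Let $K$ be
the set of all $x\in2^{\omega_1}$ such that for every $\xi\in[\omega,\omega_1)$,
\[
x\rest\omega<a_\xi\implies x(\xi)=0
\qquad\mbox{and}\qquad
x\rest\omega>a_\xi\implies x(\xi)=1.
\]
Each of these implications fails on an open set, so $K$ is compact. Let
$\pi:K\to2^\omega$ be the continuous map $\pi(x)=x\rest\omega$.

For $s\in2^\omega$ define extensions $s^-,s^+\in K$ of $s$ by
\[
s^-(\xi)=1\iff a_\xi<s,\qquad\quad s^+(\xi)=1\iff a_\xi\le s
\qquad(\omega\le\xi<\omega_1).
\]
The value $\pi(x)=s$ determines every coordinate of $x\in K$, except for the
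coordinate $\xi$ with $a_\xi=s$ if there is one. Hence
\begin{equation}\label{fib}
\pi^{-1}(s)=\{s^-,s^+\},\qquad\mbox{and}\qquad s^-\ne s^+\iff s\in A.
\end{equation}
So $\pi$ is 2-to-1 and onto, and Observation \ref{fibres} already gives the last
item of the theorem.

\begin{Observation}\label{limits}
Let $x_n\in K$ and $\pi(x_n)\to s$. If $\pi(x_n)<s$ for all $n$ then
$x_n\to s^-$. If $\pi(x_n)>s$ for all $n$ then $x_n\to s^+$.
\end{Observation}

\begin{Proof}[Proof of the Observation]
By symmetry we consider only the first case. Convergence on the finite
coordinates is given, so let $\xi\ge\omega$. If $a_\xi<s$ then for large $n$ we
have $a_\xi<\pi(x_n)$, and so $x_n(\xi)=1=s^-(\xi)$. If $a_\xi\ge s$ then for all
$n$ we have $\pi(x_n)<a_\xi$, and so $x_n(\xi)=0=s^-(\xi)$.
$\eop_{\ref{limits}}$
\end{Proof}

\subsection{Checking the properties}

\begin{Claim}\label{perfect}
No point of $K$ is isolated.
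\end{Claim}

\begin{Proof}[Proof of the Claim]
If $s$ has infinitely many 1s then, changing one of them at a time, we approach
$s$ strictly from below. By Observation \ref{limits}, $s^-$ is then not isolated.
Likewise $s^+$ is not isolated if $s$ has infinitely many 0s. For $s\in A$ both
cases apply. For $s\notin A$ at least one applies, and $s^-=s^+$.
$\eop_{\ref{perfect}}$
\end{Proof}

The next claim is proved by the argument familiar from the Sorgenfrey line.

\begin{Claim}\label{countable}
Every $Y\subseteq K$ is separable. If $Y$ is closed, then
$Y=\pi^{-1}(\pi(Y))\setminus N$ for some countable set $N$.
\end{Claim}

\begin{Proof}[Proof of the Claim]
Put $T=\pi(Y)$. Take a countable dense $E\subseteq T$ which contains the least
and the greatest element of each $T\cap[\sigma]$, $\sigma\in2^{<\omega}$,
whenever they exist. Then $\pi^{-1}(E)$ is countable, and the set
$D=Y\cap\pi^{-1}(E)$ satisfies $\pi(D)=E$.

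Let $s\in T\setminus E$. For each $n$, the point $s$ is not least in
$T\cap[s\rest n]$, so the open set $\{t\in[s\rest n]:\,t<s\}$ meets $T$ and hence
meets $\pi(D)$. Observation \ref{limits} gives $s^-\in\overline D$, and in the
same way $s^+\in\overline D$. Thus
\[
\pi^{-1}(T)\setminus\pi^{-1}(E)\subseteq\overline D.
\]
In particular $Y\setminus D\subseteq\overline D$, so $Y$ is separable. If $Y$ is
closed then $\overline D\subseteq Y$, so $N=\pi^{-1}(T)\setminus Y$ is contained
in $\pi^{-1}(E)$. $\eop_{\ref{countable}}$
\end{Proof}

So $K$ is HS. Moreover, every closed $Y\subseteq K$ is a $G_\delta$, because the
compact set $\pi(Y)$ is a $G_\delta$ in $2^\omega$ and $K\setminus N$ is a
$G_\delta$ in $K$. Open subsets of $K$ are therefore $\sigma$-compact, hence
Lindel\"of, and so $K$ is HL.

\begin{Claim}\label{measures}
Every finite Borel measure $\mu$ on $K$ is separable.
\end{Claim}

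\begin{Proof}[Proof of the Claim]
The set $Z=\{z\in K:\,\mu(\{z\})>0\}$ is countable. Let $\mathcal A$ be the
countable algebra generated by the sets $\pi^{-1}([\sigma])$ and the singletons
from $Z$. The closure of $\mathcal A$ among the Borel sets, in the pseudometric
$\mu(B\triangle B')$, is a $\sigma$-algebra. It contains all singletons, since
those outside $Z$ are null, and it contains $\pi^{-1}(T)$ for all closed
$T\subseteq2^\omega$. By Claim \ref{countable} it contains every closed subset of
$K$, and therefore every Borel set. $\eop_{\ref{measures}}$
\end{Proof}

\begin{Claim}\label{Rosenthal}
$K$ is not Rosenthal, and hence not metrizable.
\end{Claim}

\begin{Proof}[Proof of the Claim]
Otherwise there are a Polish space $P$ and a continuous injection $x\mapsto g_x$
of $K$ into $\mathbb R^P$ such that every $g_x$ is a Borel function. For
$s\in2^\omega$ let
\[
u_n(s)=\big((s\rest n)^\frown000\dots\big)^-,\qquad
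v_n(s)=\big((s\rest n)^\frown111\dots\big)^+.
\]
The sequences $(s\rest n)^\frown000\dots$ converge to $s$, and they are either
all strictly below $s$ or eventually equal to $s$. In either case
$u_n(s)\to s^-$, by Observation \ref{limits} or trivially. Similarly
$v_n(s)\to s^+$. Therefore
\[
h(s,p):=g_{s^+}(p)-g_{s^-}(p)
=\lim_{n\to\infty}\big(g_{v_n(s)}(p)-g_{u_n(s)}(p)\big).
\]
The $n$th term on the right is Borel in $p$ and depends on $s$ only through
$s\rest n$, so it is Borel on $2^\omega\times P$. Hence $h$ is Borel. By
(\ref{fib}) and injectivity,
\[
s\in A\iff g_{s^-}\ne g_{s^+}\iff(\exists p\in P)\ h(s,p)\ne0.
\]
This makes $A$ analytic, contrary to its choice. $\eop_{\ref{Rosenthal}}$
\end{Proof}

All six items have now been verified. $\eop_{\ref{main}}$
\end{Proof}

\begin{Remark}
The proof in \cite{DJ} shows along the way that the space built there contains no
copy of the split interval. Ours has this property as well if we take $A$ inside
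a Bernstein set. Such an $A$ contains no Cantor set, so it is non-analytic by the
perfect set theorem \cite[29.1]{Ke}. Suppose that $H\subseteq K$ is a copy of the
split interval. As $\pi$ is a closed map, it embeds $K\setminus\pi^{-1}(A)$ in
$2^\omega$. Metrizable subspaces of the split interval are countable, so
$H\setminus\pi^{-1}(A)$ is countable. Then $A$ contains all but countably many
points of the uncountable compact set $\pi(H)$, and so contains a Cantor set,
a contradiction.
\end{Remark}

\section{Bidiscrete systems}\label{bidiscr}
Following \cite{DJ}, we call a family of pairs
$\{(x^0_\alpha,x^1_\alpha):\,\alpha<\kappa\}\subseteq K^2$ a {\em bidiscrete
system} if there are $f_\alpha\in C(K)$ with
\[
f_\alpha(x^0_\alpha)=0,\qquad f_\alpha(x^1_\alpha)=1,\qquad
f_\alpha(x^0_\beta)=f_\alpha(x^1_\beta)\ \mbox{ for }\beta\ne\alpha.
\]
It is {\em very nice} if the $f_\alpha$ can be taken $\{0,1\}$-valued.

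The next result is Theorem 4.5 of \cite{DJ}, where it is noted that an argument
from \cite{ToMM} also leads to it. Juh\'asz and Szentmikl\'ossy \cite{JS} proved
the corresponding result for discrete subspaces of $K^2$, and Hida \cite{Hi}
later showed that the supremum of the sizes of bidiscrete systems is at least the
$\pi$-weight. Our recursion is a variant of the one in \cite{DJ}. There both new
points are chosen outside a closed set of small density, which calls for a
preliminary decomposition of the space into pieces of uniform density. We choose
one of the two points inside that set, and no decomposition is needed.

\begin{Theorem}\label{density}
Every infinite compact space $K$ carries a bidiscrete system of size $d(K)$,
which can be taken very nice when $K$ is 0-dimensional.
\end{Theorem}

\begin{Proof}
If $d(K)=\aleph_0$, take pairwise disjoint non-empty open sets $U_n^l$
($n<\omega$, $l<2$), points $x^l_n\in U^l_n$, and functions $f_n\in C(K)$ equal
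to 1 at $x^1_n$ and to 0 outside $U^1_n$.

Now let $\kappa=d(K)>\aleph_0$. Suppose that $\alpha<\kappa$ and that
$x^0_\beta,x^1_\beta,f_\beta$ are given for $\beta<\alpha$. Define
$\Phi:K\to\mathbb R^\alpha$ by $\Phi(x)=\langle f_\beta(x):\,\beta<\alpha\rangle$.
The weight of $\Phi(K)$ is at most $|\alpha|+\aleph_0<\kappa$. So there is
$D\subseteq K$ of size less than $\kappa$, containing all the points chosen so
far, such that $\Phi(D)$ is dense in $\Phi(K)$. Then $\overline D\ne K$, whereas
$\Phi(\overline D)=\Phi(K)$ by compactness. Choose
\[
x^1_\alpha\in K\setminus\overline D\quad\mbox{and}\quad
x^0_\alpha\in\overline D\quad\mbox{with}\quad\Phi(x^0_\alpha)=\Phi(x^1_\alpha),
\]
and let $f_\alpha\in C(K)$ be 1 at $x^1_\alpha$ and 0 on $\overline D$. For
$\beta<\alpha$ we then have $f_\beta(x^0_\alpha)=f_\beta(x^1_\alpha)$ and
$f_\alpha(x^0_\beta)=f_\alpha(x^1_\beta)=0$, as required.

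In both cases each function only has to separate a point from a closed set. If
$K$ is 0-dimensional, this can be done by the characteristic function of a clopen
set. $\eop_{\ref{density}}$
\end{Proof}

In the space of Theorem \ref{main}, the pairs $(a_\xi^-,a_\xi^+)$ form an
uncountable very nice bidiscrete system, with $f_\xi(x)=x(\xi)$. So the six
properties listed there do not make $C(K)$ a counterexample to Rolewicz's
question, and no such claim is made in \cite{DJ}. Our argument says nothing about
the following stronger goal of that paper.

\begin{Question}
Does $CH$ imply that there is a non-metrizable compact $K$ such that $C(K)$ has
no uncountable semi-biorthogonal sequence, or at least no nice one?
\end{Question}

\end{document}
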